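\documentclass[a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,dsfont}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\K}{\mathcal K}
\newcommand{\N}{\mathcal N}
\newcommand{\Z}{\mathcal Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\1}{\mathds 1}
\newcommand{\err}{\mathrm{err}}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\argmax}{arg\,max}

\title[Game contingent claims with arbitrary utility functions]
{Approximate Nash equilibria for game contingent claims with arbitrary utility functions}
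\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the game between the buyer and the seller of a game contingent claim who both hedge in an incomplete market and maximize expected utility. Equilibria of this game were known to exist for exponential utility, where past trading gains play no role. We prove that for arbitrary concave utility functions and every $\eps>0$, there is an $\eps$-Nash equilibrium in ordinary stopping times, provided that the filtration is continuous and asset prices are constant on no time interval. The result is sharp in two respects. In a Brownian market, exact equilibria exist for all continuous payoffs if and only if both utility functions are exponential. If prices may pause, even $\eps$-equilibria can fail to exist. The proof rests on an approximate solvability theorem for coupled systems of tradable and orthogonal martingales, which needs no monotonicity, smallness or Markov assumption.
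\end{abstract}
\maketitle

\section{Introduction}

A \emph{game contingent claim (GCC)}, see Kifer~\cite{Kifer}, is an option that either party may terminate. The buyer picks an exercise time $\tau$ and the seller a cancellation time $\sigma$, both stopping times bounded by the maturity $T$. The seller then pays
\begin{equation}\label{eq:R}
R(\tau,\sigma):=X_\tau\1_{\{\tau\le\sigma\}}+Y_\sigma\1_{\{\sigma<\tau\}},
\end{equation}
where $X\le Y$ are given processes. In a complete market, the contract reduces to a zero-sum stopping game under the martingale measure. For incomplete markets, K\"uhn~\cite{Kuehn} proposed to let each party hedge in the underlyings and maximize expected utility from terminal wealth. This gives a non-zero-sum game, and the basic question is whether it has an equilibrium.

The answer is positive in three cases. If the market is complete, preferences do not matter \cite{Kuehn}. If the players cannot trade, the theorem of Hamad\`ene and Zhang~\cite{HZ} applies to general utility functions. If both utility functions are exponential, equilibria were constructed in \cite{Kuehn} for discrete exercise dates, and by Kentia and K\"uhn~\cite{KK} for continuous time stopping in a continuous filtration. Related results for other nonlinear evaluations are due to Grigorova and Quenez~\cite{GQ} and Grigorova et al.~\cite{GQP}. In all these cases, a player ranks the future payoffs by a time-consistent criterion in which her past trading gains do not appear.

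With partial hedging and any other utility function, this structure is lost. The decision to stop depends on current wealth. Wealth results from a hedge against the stopping decisions of both players, and these depend on wealth again. As stressed in \cite{KK}, backward constructions then break down, and \cite[Remark~2.4]{Kuehn} contains an example without an equilibrium. We are not aware of any general existence result in this situation, exact or approximate.

In the present article, we prove such a result. We work in a continuous filtration, as in \cite{KK}, and assume that prices never stand still. Theorem~\ref{thm:main} states that for \emph{arbitrary} concave utility functions, the game has an $\eps$-equilibrium for every $\eps>0$. The equilibrium consists of ordinary stopping times of the given filtration. The conditions on the signs of the jumps of $X$ and $Y$ imposed in \cite{KK} are not needed. Theorem~\ref{thm:converse} shows that $\eps=0$ is impossible in general: already in a two-dimensional Brownian model, every non-exponential utility function admits a GCC without an exact equilibrium. Thus the preferences treated in \cite{KK} are precisely those for which exact equilibria always exist. Example~\ref{ex:pause} shows that our assumption on prices cannot be dropped.

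The idea is to run the backward induction for given marginal utilities instead of given wealth levels. Then each player faces a linear stopping problem. The difficulty is that the wealth she demands has to be tradable, whereas her marginal utility, relative to a martingale measure, may only move orthogonally to the assets. Theorem~\ref{thm:key} shows that both requirements can be met up to an arbitrarily small error.

Section~\ref{s:model} describes the model and states the main results. Section~\ref{s:tools} presents the tools, in particular Theorem~\ref{thm:key}, and relates them to earlier work. The counterexamples are in Section~\ref{s:examples}. Theorem~\ref{thm:main} is proved in Section~\ref{s:proof}, and the results of Section~\ref{s:tools} are proved in Section~\ref{s:app}.

\section{Problem formulation and main results}\label{s:model}

Let $T\in(0,\infty)$, and let $(\Omega,\F_T,(\F_t)_{t\in[0,T]},P)$ satisfy the usual conditions. We write $\mathcal T_0$ for the $[0,T]$-valued stopping times. Throughout,
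\begin{equation}\label{eq:cont}
\text{the filtration is continuous,}
\end{equation}
that is, all local martingales have continuous paths. This property is preserved under equivalent changes of measure, and it implies that every stopping time is predictable. Discounted prices are given by a continuous $\R^d$-valued semimartingale $S$. The set $\mathcal M^e$ of equivalent local martingale measures for $S$ is assumed to be nonempty. For the existence results, we suppose that
\begin{equation}\label{eq:active}
\text{almost surely, $S$ is constant on no interval of positive length.}
\end{equation}
This holds in every It\^o model with a nonvanishing volatility.

A \emph{gains process} is a stochastic integral $G=\int_0^\cdot\vartheta^{\rm tr}\,dS$. For a compact interval $I\ni0$, let $\G(I)$ be the set of $I$-valued gains processes. The seller is agent $A$ and the buyer is agent $B$. Agent $i$ has a bounded random endowment $C_i$, a concave nondecreasing utility function $U_i:\R\to\R$, and a credit line $a_i\in[0,\infty]$. Her set $\G_i$ of admissible gains processes consists of those that are bounded from below and satisfy $G\ge-a_i$. The payoff processes satisfy
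\begin{equation}\label{eq:XY}
X,Y\text{ are adapted, c\`adl\`ag and bounded, and }X\le Y.
\end{equation}
Fix a constant $K$ with $|C_i|+|X_t|\vee|Y_t|\le K$ for all $i$ and $t$. Put
\[
V_i(y):=\sup\{U_i(x)-xy\mid x\in\R,\ x\ge-a_i-K\},\qquad y>0.
\]
To keep the investment problems finite, we assume that for $i\in\{A,B\}$,
\begin{equation}\label{eq:dual}
\text{there is $Q_i\in\mathcal M^e$ with }E\big[V_i(y\,dQ_i/dP)\big]<\infty\text{ for all }y>0.
\end{equation}
For a random variable $H$ with $|H|\le K$, let
\[
u_i(H):=\sup_{G\in\G_i}E[U_i(H+G_T)].
\]
The payoffs of the game are
\[
J_A(\tau,\sigma):=u_A(C_A-R(\tau,\sigma)),\qquad J_B(\tau,\sigma):=u_B(C_B+R(\tau,\sigma)).
\]

\begin{definition}
Let $\eps\ge0$. A pair $(\tau^*,\sigma^*)\in\mathcal T_0^2$ is an \emph{$\eps$-Nash equilibrium point ($\eps$-NEP)} if for all $\tau,\sigma\in\mathcal T_0$,
\[
J_A(\tau^*,\sigma)\le J_A(\tau^*,\sigma^*)+\eps\quad\text{and}\quad J_B(\tau,\sigma^*)\le J_B(\tau^*,\sigma^*)+\eps .
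\]
A $0$-NEP is called a NEP.
\end{definition}

A deviating player may thus change her hedge together with her stopping time.

\begin{rem}\label{rem:scope}
For exponential utility and $a_i=\infty$, condition \eqref{eq:dual} asks for a martingale measure with finite entropy. The functionals $J_A,J_B$ then agree with those of \cite{KK}, since the different standard classes of strategies yield the same value, see \cite{six,KS}.

Logarithmic and power utilities are covered if the credit lines are finite and keep terminal wealth above some $\delta>0$. One replaces $U_i$ on $(-\infty,\delta)$ by its tangent, which does not affect the game. Then \eqref{eq:dual} follows from the same condition for the usual conjugate function. We do not treat the variant in which an agent may borrow against the equilibrium payoff itself.
\end{rem}

Our main result reads as follows. It is proved in Section~\ref{s:proof}.

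\begin{thm}\label{thm:main}
Under \eqref{eq:cont}--\eqref{eq:dual}, the game has an $\eps$-NEP for every $\eps>0$.
\end{thm}

The next theorem, proved in Section~\ref{s:examples}, determines when one can take $\eps=0$. We call $U$ \emph{exponential} if $U(x)=c_1-c_2e^{-\alpha x}$ with $c_2,\alpha>0$.

\begin{thm}\label{thm:converse}
Let $T=3$, let the filtration be generated by a Brownian motion $(W^1,W^2)$, and let $S=W^1$, $C_A=C_B=0$ and $a_A=a_B=\infty$. Let $U_A,U_B$ be strictly increasing, with $V_A,V_B$ finite on $(0,\infty)$. Then the game has a NEP for all bounded continuous adapted processes $X\le Y$ if and only if $U_A$ and $U_B$ are both exponential.
\end{thm}

\section{Indirect utility and orthogonal martingales}\label{s:tools}

We first record some properties of $u_i$ that hold uniformly in the claim. They only use \eqref{eq:cont} and \eqref{eq:dual}. For a compact interval $I$ with $0\in I\subset[-a_i,\infty)$, let $u_i^I$ be defined like $u_i$, with $\G(I)$ in place of $\G_i$.

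\begin{lemma}\label{lem:u}
Let $H,H'$ range over the random variables bounded by $K$, and let $\eps>0$.
\begin{enumerate}
\item[(i)] There is $\delta>0$ such that $E|H-H'|\le\delta$ implies $|u_i(H)-u_i(H')|\le\eps$ and $|u^I_i(H)-u^I_i(H')|\le\eps$ for all $I$.
\item[(ii)] There is a compact interval $I$ such that $u_i^I(H)\le u_i(H)\le u_i^I(H)+\eps$ for all $H$.
\item[(iii)] If $U_i$ is strictly increasing, $H\le H'$ and $P[H<H']>0$, then $u_i(H)<u_i(H')$.
\end{enumerate}
\end{lemma}

For the rest of this section, fix $Q\in\mathcal M^e$ and $n\in\mathbb N$. Expectations and martingales refer to $Q$, and $E_\rho$ is the conditional expectation given $\F_\rho$. A square-integrable martingale is called \emph{tradable} if it is a gains process, and \emph{orthogonal} if its covariation with $S$ vanishes. For $\rho\le\rho'$ in $\mathcal T_0$, let $\K(\rho,\rho')$ and $\N(\rho,\rho')$ be the spaces of increments $M_{\rho'}-M_\rho$ of tradable and of orthogonal martingales, respectively. Put
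\[
\Z(\rho,\rho'):=\K(\rho,\rho')^n\times\N(\rho,\rho')^n .
\]
These spaces are stable under multiplication by bounded $\F_\rho$-measurable random variables. Increments over adjacent intervals can be concatenated. We have $E_\rho[\xi\nu]=0$ for $\xi\in\K(\rho,\rho')$ and $\nu\in\N(\rho,\rho')$. By the Kunita--Watanabe decomposition and the Burkholder--Davis--Gundy inequalities, each $\gamma\in L^4(\F_{\rho'})$ can be written as
\begin{equation}\label{eq:KW}
\gamma=E_\rho\gamma+\gamma^\K+\gamma^\N,\qquad \|\gamma^\K\|_4+\|\gamma^\N\|_4\le c\|\gamma\|_4,
\end{equation}
with $\gamma^\K\in\K(\rho,\rho')$, $\gamma^\N\in\N(\rho,\rho')$ and a universal constant $c$.

We shall meet several essential infima and suprema of $\F_\rho$-measurable functions of a parameter. In each case, the controls can be pasted along $\F_\rho$-events, and the functions (or their square roots) are uniformly Lipschitz in the parameter. We use the standard consequences without further mention. The extremum is the monotone limit along a sequence of controls, it has a version with the same Lipschitz property, and its defining formula remains valid for square-integrable $\F_\rho$-measurable parameters.

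\begin{definition}
A \emph{loss at $\rho$} is an $\F_\rho\otimes\mathcal B(\R^{2n})$-measurable function $\ell\ge0$ that is Lipschitz in $z=(x,y)\in\R^n\times\R^n$ with a deterministic constant. For $r>0$, it is called \emph{$r$-solvable} if almost surely
\[
\min_{x:\,|x+y|\le r}\ell(x,y)=0\qquad\text{for all }y\in\R^n .
\]
\end{definition}

By compactness, it suffices to check this almost surely for each fixed $y$. In our application, $x$ collects the trading gains of the players, $y$ collects their marginal utilities, and $\ell$ measures the failure of the equilibrium conditions.

\begin{thm}[Approximate solvability]\label{thm:key}
Assume \eqref{eq:cont} and \eqref{eq:active}. Let $\rho_0\le\rho_1$ be in $\mathcal T_0$, and let $\ell$ be an $r$-solvable loss at $\rho_1$. Then
\[
\hat\ell(z):=\essinf_{\zeta\in\Z(\rho_0,\rho_1)}\big(E_{\rho_0}[\ell(z+\zeta)^2]\big)^{1/2}
\]
is an $r$-solvable loss at $\rho_0$. If $\rho_0<\rho_1$ almost surely, there is also an $\F_{\rho_0}$-measurable $y$ with $|y|\le r$ and $\hat\ell(0,y)=0$.
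\end{thm}

For instance, let $F:\Omega\times\R^n\to\R^n$ be measurable and uniformly Lipschitz in $y$, with $F(y)+y$ bounded. Taking $\ell(x,y)=|x-F(y)|$ shows that the fully coupled system
\[
G_T=F(N_T),\qquad G\text{ tradable},\quad N\text{ orthogonal},
\]
has solutions up to an arbitrarily small $L^2$-error, however large the Lipschitz constant of $F$ is.

\subsection{Related literature and new contribution}

Ma and Yong~\cite{MY} introduced the approximate solvability of forward-backward equations and studied it through the zero set of the value function of a control problem. We adopt this point of view. Our value function turns out to be convex in $x$ and, whenever unhedgeable noise is present, convex in $y$. This is the geometry of the bi-martingales of Aumann and Hart~\cite{AH}. The new ingredient is that, after a regularization, the \emph{max-min} of the value function is a submartingale. Indeed, at a max-min point, separate convexity forces the mixed second derivative to be invertible. Hence the shocks to the optimal $x$ that cannot be hedged can be offset by orthogonal moves of $y$.

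For a single investor in a complete market, the dual reduction of investment with stopping to linear stopping problems is due to Karatzas and Wang~\cite{KW}, who also show that optimal strategies need not exist. Henderson and Hobson~\cite{HH1,HH2} discovered that a risk-averse holder of a timing option may profit from fair gambles. Their mechanism underlies the proof of Theorem~\ref{thm:converse}. Dolinsky~\cite{Dol} gives a related nonexistence result for shortfall hedging of game options. Approximate equilibria were obtained by Laraki and Solan~\cite{LS} for randomized stopping games without trading, and by Frei and dos Reis~\cite{FdR} for portfolio games with relative performance concerns.

\section{Examples}\label{s:examples}

The first construction shows that a wealth effect can create a demand for a gamble that is resolved instantly. A continuous market supplies such a gamble only approximately.

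\begin{proof}[Proof of Theorem~\ref{thm:converse}]
For exponential utilities, a NEP exists by \cite[Theorem~2.3]{KK} and Remark~\ref{rem:scope}. Suppose now that $U:=U_B$ is not exponential. It is not affine either, since $V_B$ is finite.

\emph{Step 1: A convex kink.} For $s>0$, let
\[
c_s(x):=U^{-1}\big(\tfrac12U(x+s)+\tfrac12U(x-s)\big)-x .
\]
A continuous strictly increasing $U$ for which all $c_s$ are constant is an affine function of $x$ or of some $e^{cx}$, see Nagumo~\cite{Nag} or Acz\'el~\cite{Acz}. So some $c_s$ is not constant. It is locally Lipschitz, and $x+c_s(x)$ is strictly increasing. Hence there is $x_0$ such that $c_s'(x_0)$ exists and is nonzero, and $U$ is differentiable at $k:=x_0+c_s(x_0)$. Put
\[
\xi:=x_0+s\,\mathrm{sign}(W^2_2-W^2_1),\quad \varphi(x):=E[U(x+\xi)],\quad h(x):=U(x+k)\vee\varphi(x).
\]
Then $\varphi(0)=U(k)$ and $\varphi'(0)=U'(k)(1+c_s'(x_0))\ne U'(k)$. So $h$ has a convex kink at $0$. Its concave envelope $\bar h$ is finite and nondecreasing, and $\bar h(0)>h(0)$.

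\emph{Step 2: The contract.} Let $X$ and $Y$ interpolate linearly between the values
\[
X_0=k,\quad X_1=X_2=x_0-s-1,\quad Y_0=Y_2=x_0+s+1,\quad X_3=Y_3=\xi .
\]
We claim that $\sup_\tau u_B(X_\tau)=\bar h(0)$ and that the supremum is not attained.

For $\tau\in\mathcal T_0$, we have $X_\tau\le H:=k\1_{\{\tau<1\}}+\xi\1_{\{\tau\ge1\}}$. Each $G\in\G_B$ remains a supermartingale if the whole path of $W^2$ is added to the filtration. Since $\xi$ is independent of $\F_1$, Jensen's inequality gives
\[
E[U(H+G_T)]\le E\big[\1_{\{\tau<1\}}U(k+G_1)+\1_{\{\tau\ge1\}}\varphi(G_1)\big]\le\bar h(0).
\]
If $\tau=0$ a.s.\ or $\tau\ge1$ a.s., the middle term is at most $h(0)$. Otherwise, $P[0<\tau<1]>0$ by Blumenthal's zero-one law, and Lemma~\ref{lem:u}(iii) yields $u_B(X_\tau)<u_B(H)$. In all cases, $u_B(X_\tau)<\bar h(0)$.

Conversely, $\bar h(0)$ is the supremum of the means of $h$ under centered laws on two points $x_-<0<x_+$. Let $G$ be $mW^1$, stopped at time $1$ or on leaving $(x_-,x_+)$, whichever comes first. Exercise at that moment if $h(G)=U(G+k)$, and at $T$ otherwise. As $m\to\infty$, the expected utility tends to the corresponding mean of $h$. This proves the claim.

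\emph{Step 3: No equilibrium.} We have $X_t\le Y_{t'}$ for $t'\le t$, so that $R(\tau,\sigma)\ge X_\tau=R(\tau,T)$. In a NEP $(\tau^*,\sigma^*)$, Lemma~\ref{lem:u}(iii) for the seller therefore forces $R(\tau^*,\sigma^*)=X_{\tau^*}$. Then $u_B(X_\tau)\le J_B(\tau,\sigma^*)\le u_B(X_{\tau^*})$ for all $\tau$, which contradicts Step~2.

If $U_A$ is not exponential, construct $X,Y$ from $U_A$ and consider the GCC with payoff processes $-Y\le-X$. The seller receives at least $X_\sigma$, with equality if $\tau=T$. The same argument applies with the roles exchanged.
\end{proof}

In the next example, the market closes before the stopping decisions are taken. The players then play matching pennies through their wealth levels.

\begin{example}[Condition \eqref{eq:active} is needed]\label{ex:pause}
Let $T=4$, let $W$ be a Brownian motion, and let the filtration be generated by $\int_0^\cdot\1_{[0,2]\cup[3,4]}\,dW$. It is continuous, and $\F_2=\F_3$. Let $S_t=W_{t\wedge1}$. Let $\iota$ be a function of $W_2-W_1$ that takes the values $A,B,0$ with probabilities $\frac14,\frac14,\frac12$. Let $e_1,e_2$ be independent fair signs that are functions of $W_4-W_3$, and put $\xi:=2e_1\1_{\{\iota\ne0\}}$. Define $X_T:=Y_T:=\xi$ and, for $t<T$,
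\[
X_t:=-3+3\cdot\1_{\{\iota=B,\ 2\le t<3\}},\qquad Y_t:=3-3\cdot\1_{\{\iota=A,\ 2\le t<3\}} .
\]
The endowments are
\[
C_B:=e_2-\xi\1_{\{e_2=-1\}},\qquad C_A:=e_2+\xi\1_{\{\iota=A,\,e_2=-1\}}+\xi\1_{\{\iota=B,\,e_2=1\}} .
\]
Let $a_A=a_B=\infty$. Let $U_A=U_B$ be a utility function with finite conjugate that equals $U_0(x):=2x-|x|$ on $[-12,12]$. All assumptions of Theorem~\ref{thm:main} except \eqref{eq:active} hold with $K=6$. We show that there is no $\eps$-NEP for $\eps<1/496$.

As $U_0(x)=x\wedge3x$, stopping a gains process at $\pm6$ does not lower the expected $U_0$-utility. Since also $U_i\le U_0$, we may compute $u_i$ with $U_0$ and bounded gains. Note that the slopes of $U_0$ lie in $[1,3]$.

\emph{Reduction to simple strategies.} Call a stopping time of agent $i$ \emph{simple} if it equals $2$ on a subset of $\{\iota=i\}$ and $T$ elsewhere. Let $(\tau,\sigma)$ be an $\eps$-NEP. Let $\bar\tau$ and $\bar\sigma$ be the simple strategies that stop on $\{\iota=B,\,2\le\tau<3\}$ and on $\{\iota=A,\,2\le\sigma<3\}$, respectively.

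By waiting until $T$ on $\{X_\tau=-3\}$, the buyer never loses, and she gains at least $1$ on $\{R(\tau,\sigma)=-3\}$. So this event has probability at most $\eps$. The same holds for $\{R(\tau,\sigma)=3\}$. Outside the two events, $R(\tau,\sigma)=R(\bar\tau,\bar\sigma)$. Hence $|J_i(\tau,\sigma)-J_i(\bar\tau,\bar\sigma)|\le30\eps$. For simple $\tau',\sigma'$, we have $R(\tau',\sigma)\ge R(\tau',\bar\sigma)$ and $R(\tau,\sigma')\le R(\bar\tau,\sigma')$. Thus $(\bar\tau,\bar\sigma)$ is a $31\eps$-equilibrium among simple strategies.

\emph{Payoffs of simple strategies.} Let $s=-1$ if the contract is stopped at time $2$, and $s=1$ otherwise. Put $\alpha:=E[s\mid\F_1,\iota=A]$ and $\beta:=E[s\mid\F_1,\iota=B]$. The terminal values of bounded gains processes are exactly the bounded centered $\F_1$-measurable variables $x$. Terminal wealth is centered, so only its modulus matters. Let
\[
q_s(x):=\tfrac12\big(|x-s|+|x+s|\vee2\big)\ge\tfrac12(3-sx),
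\]
where equality holds for $|x|\le1$. Given $\F_2$, the expected modulus of the buyer's wealth is $q_s(x)$ on $\{\iota\neq0\}$. For the seller, it is $q_s(x)$ on $\{\iota=A\}$ and $q_{-s}(x)$ on $\{\iota=B\}$. On $\{\iota=0\}$, it is $|x|\vee1$ for both. So expected utility is at most
\[
-\tfrac54+\tfrac18E[x\gamma]-\tfrac12E[(|x|-1)^+],
\]
with $\gamma=\alpha+\beta$ for the buyer and $\gamma=\alpha-\beta$ for the seller, and equality holds if $|x|\le1$.

Consider the seminorm $m(\gamma):=\min_{c\in\R}E|\gamma-c|$. Subtracting a median of $\gamma$ shows that $E[x\gamma]\le m(\gamma)+4E[(|x|-1)^+]$. As $\F_1$ is atomless, there is an $\F_1$-measurable fair sign $\chi_\gamma$ with $E[\chi_\gamma\gamma]=m(\gamma)$. Therefore
\[
J_B=-\tfrac54+\tfrac18m(\alpha+\beta),\qquad J_A=-\tfrac54+\tfrac18m(\alpha-\beta).
\]
The buyer can deviate to $\beta'=\chi_\alpha$, and the seller to $\alpha'=\chi_{-\beta}$. With $\eta:=248\eps$, this gives
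\[
m(\alpha+\beta)\ge1+m(\alpha)-\eta,\qquad m(\alpha-\beta)\ge1+m(\beta)-\eta .
\]
By the triangle inequality, $m(\alpha),m(\beta)\ge1-\eta$. Hence $4-4\eta\le E[|\alpha+\beta|+|\alpha-\beta|]\le2$, that is, $\eps\ge1/496$.
\end{example}

\section{Proof of Theorem~\ref{thm:main}}\label{s:proof}

We first solve a game with finitely many decision dates and any number $n$ of players. Fix $Q\in\mathcal M^e$ and stopping times $0<T_1\le\dots\le T_m\le T_{m+1}=T$. At date $j\le m$, a prescribed player $i(j)$ may stop. A \emph{profile} consists of events $\Gamma_j\in\F_{T_j}$, $j\le m$, where $\Gamma_j$ is chosen by player $i(j)$. Its \emph{outcome} is
\[
\kappa(\omega):=\min\{j\mid\omega\in\Gamma_j\},\qquad\text{where }\Gamma_{m+1}:=\Omega .
\]
Then $T_\kappa$ is a stopping time. Player $i$ has a compact interval $I_i\ni0$ and bounded measurable functions $g_{ij}:\Omega\times I_i\to\R$, $j\le m+1$. They are concave and $L$-Lipschitz in the second variable. Her payoff is
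\[
\Phi_i(\kappa):=\sup_{G\in\G(I_i)}E^Q[g_{i\kappa}(G_T)].
\]

\begin{proposition}\label{prop:finite}
Assume \eqref{eq:cont} and \eqref{eq:active}. For every $\eps>0$, there is a profile from which no player can gain more than $\eps$ by changing her own events.
\end{proposition}

\begin{proof}
All expectations are taken under $Q$. Let $\bar b$ bound the moduli of all points of the intervals $I_i$, and fix $\delta\in(0,1)$.

\emph{Step 1: Utility at the stopping dates.} Write $I_i=[-a,b]$. Extend $g=g_{ij}$ to $\R$ with slope $L$ to the left of $-a$ and slope $-L$ to the right of $b$. The extension is concave and $L$-Lipschitz, and
\begin{equation}\label{eq:walls}
g(x)\le g(-a)+L(x+a),\qquad g(x)\le g(b)-L(x-b),\qquad x\in\R .
\end{equation}
Put
\[
\hat g_{ij}(x):=\esssup_{\xi\in\K(T_j,T)}E_{T_j}[g_{ij}(x+\xi)].
\]
This function is concave and $L$-Lipschitz. By \eqref{eq:walls}, it has the same slopes as $g_{ij}$ outside $I_i$. Also by \eqref{eq:walls}, stopping a tradable martingale $G$ at the boundary of $I_i$ does not lower $E[g_{i\kappa}(G_T)]$. Thus $\Phi_i(\kappa)$ equals the supremum over all tradable martingales. Conditioning at $T_\kappa$ gives
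\begin{equation}\label{eq:dpp}
\sup_{\xi\in\K(0,T_\kappa)}E[\hat g_{i\kappa}(\xi)]\le\Phi_i(\kappa)\le\sup_{G\in\G(I_i)}E[\hat g_{i\kappa}(G_{T_\kappa})].
\end{equation}

\emph{Step 2: Dual payoffs and demands.} Let $L':=L+2\delta\bar b$, and let $p$ be the projection of $\R$ onto $[-L',L']$. Define
\begin{align*}
g^*_{ij}(y)&:=\max_{x\in I_i}\big(\hat g_{ij}(x)-xy\big),\\
\phi_{ij}(y)&:=\argmax_{x\in I_i}\big(\hat g_{ij}(x)-xy-\delta x^2\big)-\big(y-p(y)\big).
\end{align*}
Both functions are $\F_{T_j}$-measurable and Lipschitz in $y$ with deterministic constants. The map $\phi_j(y):=(\phi_{ij}(y^i))_{i\le n}$ satisfies $|\phi_j(y)+y|\le r:=\sqrt n(\bar b+L')$. We claim that for all $x,y\in\R$, with $e:=x-\phi_{ij}(y)$,
\begin{equation}\label{eq:gap}
g^*_{ij}(y)+xy-\hat g_{ij}(x)\le\delta\bar b^2+(L+L')|e|+e^2 .
\end{equation}
If $|y|\le L'$, the left side is at most $\delta\bar b^2$ at $x=\phi_{ij}(y)$, and it is $(L+L')$-Lipschitz in $x$. If $y>L'$, both maxima are attained at $-a$. So $e=(x+a)+(y-L')$, and the left side equals
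\[
y(x+a)-\big(\hat g_{ij}(x)-\hat g_{ij}(-a)\big).
\]
For $x\le-a$, this is $(y-L)(x+a)\le0$. For $x>-a$, it is at most $(y+L)(x+a)\le(L+L'+e)e$. The case $y<-L'$ is symmetric.

\emph{Step 3: Backward induction.} A \emph{plan} $\pi$ at date $j$ consists of events $\Gamma_l\in\F_{T_l}$ for $j\le l\le m$, with outcome $\kappa\ge j$, and of some $\zeta\in\Z(T_j,T)$. For a starting point $z=(x,y)\in\R^{2n}$, put $(G_t,N_t):=z+E_t\zeta$ for $t\ge T_j$, and
\begin{align*}
\err_j(\pi,z):={}&\big(E_{T_j}|G_{T_\kappa}-\phi_\kappa(N_{T_\kappa})|^2\big)^{1/2}\\
&+\sum_{i=1}^n\esssup_{\kappa'}E_{T_j}\big[g^*_{i\kappa'}(N^i_{T_{\kappa'}})-g^*_{i\kappa}(N^i_{T_\kappa})\big].
\end{align*}
In the $i$-th summand, $\kappa'$ runs through the outcomes that player $i$ can produce by changing her events at the dates $l\ge j$. All $n+1$ terms are nonnegative and square-integrable. They are Lipschitz in $z$, uniformly in $\pi$. Hence $\ell_j(z):=\essinf_\pi\err_j(\pi,z)$ is a loss at $T_j$.

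We show that $\ell_j$ is $r$-solvable. This is clear for $\ell_{m+1}(x,y)=|x-\phi_{m+1}(y)|$. Suppose it holds for $\ell_{j+1}$. Let $\err_j^\circ$ be defined like $\err_j$, but with stopping at date $j$ forbidden both in the plan and in the deviations. Concatenate some $\zeta\in\Z(T_j,T_{j+1})$ with a plan $\pi'$ at date $j+1$. The resulting plan $\pi$ satisfies
\[
\err^\circ_j(\pi,z)\le(n+1)\big(E_{T_j}[\err_{j+1}(\pi',z+\zeta)^2]\big)^{1/2}.
\]
Fix $y\in\R^n$. Theorem~\ref{thm:key} on $[T_j,T_{j+1}]$ and measurable selection now give an $\F_{T_j}$-measurable $x$ with $|x+y|\le r$ and $\essinf_\pi\err_j^\circ(\pi,(x,y))=0$.

Take a plan $\pi$ that does not stop at date $j$, and let $i=i(j)$. Compare the dual values of stopping and of continuing,
\[
s:=g^*_{ij}(y^i)\qquad\text{and}\qquad c:=E_{T_j}[g^*_{i\kappa}(N^i_{T_\kappa})].
\]
Let $\tilde\pi$ be $\pi$ with $\Gamma_j:=\{s>c\}$. Put $\tilde x:=\phi_j(y)$ on $\Gamma_j$ and $\tilde x:=x$ elsewhere. This leaves $N$ unchanged, and $|\tilde x+y|\le r$. On $\Gamma_j$, the first term of the error and the summands of all players other than $i$ vanish. Off $\Gamma_j$, they keep their values. If the summand of player $i$ was $\varrho$, it becomes $s\vee(c+\varrho)-s\vee c\le\varrho$. Consequently,
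\[
\min_{x':\,|x'+y|\le r}\ell_j(x',y)\le\err_j(\tilde\pi,(\tilde x,y))\le\err^\circ_j(\pi,(x,y)).
\]
Taking the essential infimum over $\pi$ completes the induction.

\emph{Step 4: Verification.} As $T_1>0$, the last assertion of Theorem~\ref{thm:key} applies to $\ell_1$ on $[0,T_1]$. It yields a profile with outcome $\kappa$, tradable martingales $G^i$ and orthogonal martingales $N^i$ such that
\[
E|G_{T_\kappa}-\phi_\kappa(N_{T_\kappa})|^2\le\delta^2,\qquad
E[g^*_{i\kappa'}(N^i_{T_{\kappa'}})]\le E[g^*_{i\kappa}(N^i_{T_\kappa})]+\delta
\]
for every player $i$ and every outcome $\kappa'$ of a deviation by $i$. The product of $N^i$ with any tradable martingale is a martingale starting at $0$. Hence \eqref{eq:dpp}, the definition of $g^*$ and \eqref{eq:gap} give
\begin{align*}
\Phi_i(\kappa')&\le E[g^*_{i\kappa'}(N^i_{T_{\kappa'}})]
\le E[g^*_{i\kappa}(N^i_{T_\kappa})+G^i_{T_\kappa}N^i_{T_\kappa}]+\delta\\
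&\le E[\hat g_{i\kappa}(G^i_{T_\kappa})]+c_0\delta\le\Phi_i(\kappa)+c_0\delta,
\end{align*}
where $c_0$ depends only on $L$ and $\bar b$. It remains to choose $\delta\le\eps/c_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $\eps>0$. By Lemma~\ref{lem:u}(i) and the monotonicity of $u_i$, there is $\delta>0$ such that for $|H|,|H'|\le K$,
\begin{equation}\label{eq:robust}
P[H>H'+\delta]\le2\delta\quad\Longrightarrow\quad u_i(H)\le u_i(H')+\eps .
\end{equation}

\emph{Step 1: A game with finitely many dates.} Let $t_0:=0$ and
\[
t_k:=\inf\{t>t_{k-1}\mid|X_t-X_{t_{k-1}}|+|Y_t-Y_{t_{k-1}}|\ge\delta\}\wedge T .
\]
Then $t_k>t_{k-1}$ on $\{t_{k-1}<T\}$, and there is $M$ with $P[t_M<T]\le\delta$. Put $m:=2M$ and $T_{2k-1}:=T_{2k}:=t_k$ for $k\le M$. The buyer moves at the odd dates and the seller at the even dates. On $\{t_{k-1}<T\}$, the payoffs of \emph{round} $k$ are
\[
R_{2k-1}:=X_{t_{k-1}},\qquad R_{2k}:=Y_{t_{k-1}} .
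\]
On $\{t_{k-1}=T\}$, both are $X_T$. Finally, $R_{m+1}:=X_T$.

Let $H_{Aj}:=C_A-R_j$ and $H_{Bj}:=C_B+R_j$. Choose $I_i$ from Lemma~\ref{lem:u}(ii), fix $Q\in\mathcal M^e$, and put
\[
g_{ij}(x):=\big(c\wedge dP/dQ\big)\,U_i(H_{ij}+x),\qquad x\in I_i .
\]
As $U_i$ is bounded and Lipschitz on compact sets, these functions are as required above. For a large constant $c$, we have $|\Phi_i(\kappa)-u_i(H_{i\kappa})|\le2\eps$ for all outcomes $\kappa$. Proposition~\ref{prop:finite} thus provides a profile $(\Gamma_j)$, with outcome $\kappa$, such that
\begin{equation}\label{eq:5eps}
u_i(H_{i\kappa'})\le u_i(H_{i\kappa})+5\eps
\end{equation}
whenever $\kappa'$ results from a deviation of agent $i$.

\emph{Step 2: The stopping times.} The time $t_k$ is predictable, and the martingales $P[\Gamma_j\mid\F_t]$ are continuous. So the decisions of round $k$ can be anticipated with a small error. More precisely, there are stopping times $s_k$, with $t_{k-1}\le s_k<t_k$ on $\{t_{k-1}<T\}$ and $s_k=T$ elsewhere, and events $\Gamma'_{2k-1},\Gamma'_{2k}\in\F_{s_k}$ such that
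\[
\Omega_0:=\{t_M=T\}\setminus\bigcup_{j\le m}(\Gamma_j\triangle\Gamma_j')
\]
has probability at least $1-2\delta$. With $\min\emptyset:=T$, define the stopping times
\[
\tau^*(\omega):=\min\{s_k(\omega)\mid\omega\in\Gamma'_{2k-1}\},\qquad
\sigma^*(\omega):=\min\{s_k(\omega)\mid\omega\in\Gamma'_{2k}\}.
\]
On $\Omega_0$, the intervals $[t_{k-1},t_k)$ partition $[0,T)$. On each of them, $X$ and $Y$ stay within $\delta$ of their initial values. Ties are resolved in favor of exercise in both games. Hence $|R(\tau^*,\sigma^*)-R_\kappa|\le\delta$ on $\Omega_0$.

\emph{Step 3: Deviations.} Given $\tau\in\mathcal T_0$, let the buyer deviate in the finite game to the events
\[
\{t_{k-1}\le\tau<t_k\}\setminus\Gamma_{2k}\in\F_{t_k},
\]
and let $\kappa'$ be the outcome. On $\Omega_0$, the payoffs $R(\tau,\sigma^*)$ and $R_{\kappa'}$ differ by at most $\delta$, unless $\tau$ and $\sigma^*$ lie in the same interval $[t_{k-1},t_k)$. In that case, $R(\tau,\sigma^*)\le Y_{t_{k-1}}+\delta=R_{\kappa'}+\delta$, because $X\le Y$. By \eqref{eq:robust} and \eqref{eq:5eps},
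\[
J_B(\tau,\sigma^*)\le u_B(H_{B\kappa'})+\eps\le u_B(H_{B\kappa})+6\eps\le J_B(\tau^*,\sigma^*)+7\eps .
\]
Given $\sigma\in\mathcal T_0$, let the seller deviate to the events $\{t_{k-1}\le\sigma<t_k\}$. Again the payoffs differ by at most $\delta$ on $\Omega_0$, unless $\tau^*$ and $\sigma$ lie in the same interval. In that case, $R(\tau^*,\sigma)\ge X_{t_{k-1}}-\delta=R_{\kappa'}-\delta$. As before, $J_A(\tau^*,\sigma)\le J_A(\tau^*,\sigma^*)+7\eps$. So $(\tau^*,\sigma^*)$ is a $7\eps$-NEP.
\end{proof}

\section{Appendix}\label{s:app}

Here we prove Theorem~\ref{thm:key} and Lemma~\ref{lem:u}.

\begin{proof}[Proof of Theorem~\ref{thm:key}]
After scaling, $\ell$ is $1$-Lipschitz. Then $\ell(x,y)\le|x+y|+r$. All expectations are taken under $Q$, and all stopping times in this proof are bounded by $\rho_1$.

\emph{Step 1: The value function.} Put
\[
v(\rho,z):=\essinf_{\zeta\in\Z(\rho,\rho_1)}E_\rho[\ell(z+\zeta)^2].
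\]
By Minkowski's inequality, $\sqrt v$ is $1$-Lipschitz in $z$. Concatenation of controls shows that $v(\rho,z)\le E_\rho[v(\rho',z)]$ for $\rho\le\rho'$. Let $\rho^k\downarrow\rho$. For $\zeta\in\Z(\rho,\rho_1)$, the controls $\zeta-E_{\rho^k}\zeta\in\Z(\rho^k,\rho_1)$ tend to $\zeta$ in $L^2$. Hence $E[v(\rho^k,z)]\to E[v(\rho,z)]$.

It follows that the bounded submartingale $v(t\wedge\rho_1,z)$ has a c\`adl\`ag version $v_t(z)$. Approximating $\rho$ from above by dyadic stopping times gives $v_\rho(z)=v(\rho,z)$. We choose these versions for rational $z$ and extend them by continuity. Then $t\mapsto v_t$ is c\`adl\`ag for locally uniform convergence,
\[
0\le v_t(x,y)\le(|x+y|+r)^2,\qquad v_{\rho_0}=\hat\ell^{\,2},\qquad v_{\rho_1}=\ell^2 .
\]
Again by concatenation,
\begin{equation}\label{eq:sub}
v_\rho(z)\le E_\rho[v_{\rho'}(z+\zeta)]
\end{equation}
for $\zeta\in\Z(\rho,\rho')$ and bounded $\F_\rho$-measurable $z$. Since all martingales are continuous, the Doob--Meyer decomposition shows that $v_{t-}\le v_t$.

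\emph{Step 2: Convexity.} Fix $\rho$. For a continuous process $M$, let
\[
s(M):=\inf\{t>\rho\mid M_t\ne M_\rho\}\wedge\rho_1 .
\]
Let $\Lambda\in\F_\rho$ be contained in $\{\rho<\rho_1\}$. Suppose there are tradable (respectively, orthogonal) martingales $M^k$ with $s(M^k)\to\rho$ on $\Lambda$. We claim that on $\Lambda$, the function $v_\rho$ is convex in $x$ (respectively, in $y$).

Fix $\lambda\in(0,1)$, and let $z^0,z^1$ differ only in $x$ (respectively, in $y$). Run the process $\lambda+c_k(M^k_t-M^k_\rho)$ from $\rho$ until the time $\sigma_k$ at which it leaves $(0,1)$ or $\rho_1$ is reached. Call its final value $p_k$. If the constants $c_k$ are large enough, then $\sigma_k\to\rho$ in probability on $\Lambda$, and $Q[\Lambda\cap\{0<p_k<1\}]\to0$. Given $\zeta^0,\zeta^1\in\Z(\rho,\rho_1)$, put $D^l:=\ell(z^l+\zeta^l)^2$ and
\[
\zeta_k:=(p_k-\lambda)(z^1-z^0)+\sum_{l=0,1}\1_{\{p_k=l\}}\big(\zeta^l-E_{\sigma_k}\zeta^l\big)\in\Z(\rho,\rho_1).
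\]
Let $z:=\lambda z^1+(1-\lambda)z^0$. On $\Lambda$, we have $E_{\sigma_k}\zeta^l\to0$ in $L^2$. Therefore, in $L^1$ on $\Lambda$,
\[
\ell(z+\zeta_k)^2-p_kD^1-(1-p_k)D^0\to0,\qquad E_\rho[p_kD^l]=E_\rho[p_kE_{\sigma_k}D^l]\to\lambda E_\rho D^l .
\]
So $v_\rho(z)\le\lambda E_\rho D^1+(1-\lambda)E_\rho D^0$ on $\Lambda$. Minimizing over $\zeta^0,\zeta^1$ proves the claim.

By \eqref{eq:active}, the $\F_\rho$-events $\{s(S^j)=\rho\}$, $j\le d$, cover $\{\rho<\rho_1\}$. Applying the claim to $S^j-S^j_{\cdot\wedge\rho}$, stopped at $\pm1$, gives
\begin{equation}\label{eq:cx}
v_\rho\text{ is convex in $x$ on }\{\rho<\rho_1\}.
\end{equation}
Next, let $\rho^\sharp$ be the essential infimum of $s(N)$ over all orthogonal martingales $N$. This family of stopping times is directed downwards: at time $s(N)\wedge s(N')$, one follows whichever of $N,N'$ moves first. So $s(N^k)\downarrow\rho^\sharp$ for some sequence $(N^k)$, and $\rho^\sharp$ is a stopping time. By its definition and by the claim, applied at $\rho^\sharp$,
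\begin{equation}\label{eq:cy}
\N(\rho,\rho^\sharp)=\{0\},\quad\text{and}\quad v_{\rho^\sharp}\text{ is convex in $y$ on }\{\rho^\sharp<\rho_1\}.
\end{equation}

\emph{Step 3: The max-min process.} Fix $y_0\in\R^n$ and $\eta,\theta\in(0,1)$. Let $\psi$ be a smooth probability density on $\R^{2n}$ supported in the centered ball of radius $\theta$. Define
\begin{align*}
f_t(x,y)&:=(\psi*v_t)(x,y)+\eta|x+y|^2-\tfrac\eta2|y-y_0|^2,\\
\mu_t&:=\max_y\min_xf_t(x,y).
\end{align*}
We have $f_t(\cdot,y_0)\ge0$ and $f_t(-y,y)\le(r+2)^2-\frac\eta2|y-y_0|^2$. So $0\le\mu_t\le(r+2)^2$, and the extrema can be restricted to
\[
\tfrac\eta2|y-y_0|^2\le(r+2)^2,\qquad \eta|x+y|^2\le(r+2)^2 .
\]
Let $\D$ be a ball containing this deterministic compact set. Let $\D_1$ and $\D_2$ be the concentric balls whose radii are larger by $1$ and by $2$. Write $\|\cdot\|$ for the norm of $L^2(\D_2)$. By Step~1, $\mu$ is adapted and c\`adl\`ag, with $\mu_{t-}\le\mu_t$.

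Adding $\zeta=(\xi,\nu)\in\Z(\rho,\rho')$ raises the conditional mean of the quadratic terms of $f$ by $\eta E_\rho|\xi|^2+\frac\eta2E_\rho|\nu|^2$, because $E_\rho[\xi\cdot\nu]=0$. Hence \eqref{eq:sub} also holds for $f$. From now on, $c$ denotes constants that depend only on $n,r,y_0,\eta$ and $\psi$.

\emph{Step 4: One step.} Let $\rho\le\rho'$, with $\rho'<\rho_1$ on $\{\rho<\rho'\}$. Suppose that $v_\rho$ is convex in $y$ on some $\Lambda\in\F_\rho$, and that all elements of $\N(\rho,\rho')$ vanish off $\Lambda$. With $\Delta:=\|v_{\rho'}-v_\rho\|$, we claim that
\begin{equation}\label{eq:step}
E\big[(\mu_\rho-E_\rho\mu_{\rho'})^+\big]\le c\,E[\Delta^4].
\end{equation}
It suffices to argue on the $\F_\rho$-event $\{\rho<\rho'\}$. Write $f:=f_\rho$ and $\tilde f:=f_{\rho'}$, and denote partial derivatives by subscripts. On $\D_1$, the derivatives of $f$ and $\tilde f$ up to order three are bounded by $c$. Those of $\tilde f-f$ up to order two are bounded by $c\Delta$. By \eqref{eq:cx}, we have $f_{xx},\tilde f_{xx}\ge2\eta I$ everywhere. This strong convexity implies that for all $z'=(x',y')$,
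\begin{equation}\label{eq:PL}
f(z')\le\min_xf(x,y')+\frac{|f_x(z')|^2}{4\eta}\le\mu_\rho+\frac{|f_x(z')|^2}{4\eta},
\end{equation}
and likewise for $\tilde f$ and $\mu_{\rho'}$.

Select an $\F_\rho$-measurable point $z=(x,y)\in\D$ with $f(z)=\min f(\cdot,y)=\mu_\rho$. Then $f_x(z)=0$. On $\Lambda$, we have $f_{yy}\ge\eta I$. For a unit vector $e\in\R^n$, apply \eqref{eq:PL} at the two points $(x,y\pm se)$, average, divide by $s^2$, and let $s\to0$. This gives
\[
\frac\eta2\le\frac{|f_{xy}(z)e|^2}{4\eta}\qquad\text{on }\Lambda .
\]
So on $\Lambda$, the square matrix $f_{xy}(z)$ has an inverse of norm at most $1/\eta$.

Let $\gamma:=\tilde f_x(z)$, so that $|\gamma|\le c\Delta$. Decompose its components by \eqref{eq:KW}, and define $h=(h',h'')$ by
\[
h':=-f_{xx}(z)^{-1}\big(E_\rho\gamma+\gamma^\K\big),\qquad h'':=-\1_\Lambda f_{xy}(z)^{-1}\gamma^\N .
\]
Then $E|h|^4\le cE[\Delta^4]$ and
\[
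\gamma+f_{xx}(z)h'+f_{xy}(z)h''=0 .
\]
If $|h|\le1$, Taylor's formula therefore gives $|\tilde f_x(z+h)|\le c(|h|^2+\Delta|h|)$. By \eqref{eq:PL} for $\tilde f$,
\[
\tilde f(z+h)\le\mu_{\rho'}+c(|h|^4+\Delta^4).
\]
If $|h|>1$, the same bound holds, because $\tilde f(z+h)\le c|h|^2$ and $\mu_{\rho'}\ge0$. Finally, $h-E_\rho h\in\Z(\rho,\rho')$, and $E_\rho h$ is bounded with vanishing $y$-component. The minimality of $x$ and \eqref{eq:sub} for $f$ yield
\[
\mu_\rho\le f(z+E_\rho h)\le E_\rho[\tilde f(z+h)].
\]
This proves \eqref{eq:step}.

\emph{Step 5: Summation.} Since $v(z)$ is a nonnegative submartingale for each $z$,
\begin{equation}\label{eq:energy}
E\|v_{\rho'}-v_\rho\|^2\le E\|v_{\rho'}\|^2-E\|v_\rho\|^2\qquad\text{for }\rho\le\rho'.
\end{equation}
Fix $\delta>0$. Let $\tau_0:=\rho_0$ and
\[
\tau_{k+1}:=\inf\{t>\tau_k\mid\|v_t-v_{\tau_k}\|\ge\delta\}\wedge\rho_1 .
\]
Then $\tau_{k+1}>\tau_k$ on $\{\tau_k<\rho_1\}$, and almost surely $\tau_k=\rho_1$ for large $k$. Let $\sigma$ be a stopping time with $\tau_k\le\sigma<\tau_{k+1}$ on $\{\tau_k<\rho_1\}$ and $\sigma=\rho_1$ elsewhere.

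By \eqref{eq:cy}, Step~4 applies from $\tau_k$ to $\sigma\wedge\tau_k^\sharp$ with $\Lambda=\emptyset$. It also applies from $\sigma\wedge\tau_k^\sharp$ to $\sigma$ with $\Lambda=\{\tau_k^\sharp<\sigma\}$. In both cases, $\Delta\le2\delta$. Together with \eqref{eq:energy}, we get for $\Gamma\in\F_{\rho_0}$
\[
E[\mu_{\tau_k}\1_\Gamma]\le E[\mu_\sigma\1_\Gamma]+c\delta^2\big(E\|v_{\tau_{k+1}}\|^2-E\|v_{\tau_k}\|^2\big).
\]
Let $\sigma$ increase to $\tau_{k+1}$ along an announcing sequence. As $\mu_{t-}\le\mu_t$, the inequality persists with $\mu_{\tau_{k+1}}$ in place of $\mu_\sigma$. Summing over $k$ and letting $\delta\to0$, we obtain
\[
\mu_{\rho_0}\le E_{\rho_0}[\mu_{\rho_1}].
\]

\emph{Step 6: Conclusion.} At a zero of $\ell$, we have $\psi*v_{\rho_1}\le\theta^2$. So the $r$-solvability of $\ell$ gives $\mu_{\rho_1}\le\theta^2+\eta r^2$. By Step~5,
\[
\min_x\big((\psi*v_{\rho_0})(x,y_0)+\eta|x+y_0|^2\big)\le\mu_{\rho_0}\le\theta^2+\eta r^2 .
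\]
Letting $\theta\to0$ along a sequence, we find almost surely a point $x_\eta$ with
\[
v_{\rho_0}(x_\eta,y_0)+\eta|x_\eta+y_0|^2\le\eta r^2 .
\]
Every limit point $x$ of $x_{1/k}$, as $k\to\infty$, satisfies $|x+y_0|\le r$ and $v_{\rho_0}(x,y_0)=0$. Thus $\hat\ell$ is $r$-solvable.

Now let $\rho_0<\rho_1$. For almost every $\omega$, the correspondence
\[
y\mapsto\{x+y\mid|x+y|\le r,\ v_{\rho_0}(x,y)=0\}
\]
maps the closed ball of radius $r$ into itself. It has a closed graph and nonempty values, and the values are convex by \eqref{eq:cx}. Kakutani's theorem provides a fixed point $y$, which means that $v_{\rho_0}(0,y)=0$. Hence $\min_{|y|\le r}\hat\ell(0,y)=0$, and a minimizer can be selected $\F_{\rho_0}$-measurably.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:u}]
We drop the index $i$, and write $Z:=dQ/dP$ for the measure in \eqref{eq:dual}. Every $G\in\G$ is a $Q$-supermartingale. As $V\ge U(0)$, each $V(yZ)$ is integrable. We repeatedly use
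\begin{equation}\label{eq:fenchel}
U(x)\le V(yZ)+yZx,\qquad x\ge-a-K,\ y>0 .
\end{equation}
In particular, $u(H)\le c_1:=E[V(Z)]+K$.

(i) For $\lambda\in(0,1)$, we have
\[
H'+(1-\lambda)G_T=(1-\lambda)(H+G_T)+\lambda\big(H+(H'-H)/\lambda\big).
\]
Since $U$ is locally Lipschitz, $E[U(H+(H'-H)/\lambda)]\ge U(-K)-1$ as soon as $E|H'-H|$ is below a threshold that depends only on $U$, $K$ and $\lambda$. Concavity then gives
\[
u(H')\ge u(H)-\lambda\big(c_1-U(-K)+1\big),
\]
and the same for every $u^I$. Choose $\lambda$ small and use symmetry.

For (ii) and (iii), we only need to consider $G\in\G$ with $E[U(H+G_T)]\ge U(-K)$. Apply \eqref{eq:fenchel} with $y=2$ on $\{G_T<0\}$ and $y=1$ elsewhere. This gives $E^Q[G_T^-]\le c_2$, where $c_2$ does not depend on $H$ or $G$. By optional stopping, $G$ reaches each of the levels $\pm b$ with $Q$-probability at most $c_2/b$. Since $P\sim Q$,
\begin{equation}\label{eq:tight}
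P\big[\sup\nolimits_t|G_t|\ge b\big]\to0\quad\text{as }b\to\infty,\text{ uniformly in $H$ and $G$.}
\end{equation}

(iii) Choose $\theta>0$ with $P[H'\ge H+\theta]\ge2\theta$, and $b$ such that the probability in \eqref{eq:tight} is at most $\theta$. Then
\[
u(H')-u(H)\ge\theta\min_{|x|\le K+b}\big(U(x+\theta)-U(x)\big)>0 .
\]

(ii) \emph{Step 1: Truncation from above.} Let $\Lambda$ be the event that $G$ reaches $b$. By \eqref{eq:fenchel} and optional stopping,
\[
E[U(H+G_T)\1_\Lambda]\le E[V(yZ)\1_\Lambda]+y(K+c_2).
\]
So stopping $G$ at $b$ costs at most $E[(V(yZ)-U(-K))\1_\Lambda]+y(K+c_2)$. We choose first $y$ small and then $b\ge K$ large. By \eqref{eq:tight}, the cost is then at most $\eps$ for all $H$ and $G$. If $a<\infty$, we are done with $I=[-a,b]$.

Let $a=\infty$, and assume from now on that $G\le b$. Let $\rho$ be the first time at which $G=-b$, where $\inf\emptyset:=\infty$. Let $H':=K$ on $\{\rho\le T\}$ and $H':=H$ elsewhere. By (i) and \eqref{eq:tight}, we may take $b$ so large that $u^I(H')\le u^I(H)+\eps$ for all $I$, $H$ and $G$.

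\emph{Step 2: Reference strategies.} Put $x:=K-b-1$ and $s_0:=0$. Given $s_k$, consider the maximization of $E[U(x+G'_T)]$ over all $G'\in\G$ that vanish on $[0,s_k\wedge T]$. By Fatou's lemma, there is a bounded $\eps2^{-k}$-optimal process $G^k$. Let $s_{k+1}$ be the first time at which $G^k=1$. These objects do not depend on $H$ or $G$.

We claim that $P[s_k\le T]\to0$. The events $F_k:=\{s_k\le T<s_{k+1}\}$ are disjoint. By optional stopping, $E^Q[G^k_T\1_{F_k}]=-Q[s_{k+1}\le T]$. Apply \eqref{eq:fenchel} with a multiplier $y>1$ on $F_k$ and with $1$ elsewhere. This gives
\[
U(x)-\eps\le E|V(Z)|+|x|+E\big[(|V(yZ)|+yZ|x|)\1_{F_k}\big]-(y-1)Q[s_{k+1}\le T].
\]
Letting first $k\to\infty$ and then $y\to\infty$ proves the claim. Fix $m$ such that
\[
E\big[(|V(Z)|+|U(K-b)|)\1_{\{s_m\le T\}}\big]\le\eps .
\]

\emph{Step 3: Truncation from below.} We modify $G$ on $\{\rho\le T\}$ to obtain a gains process $G'$.

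On $\Lambda:=\{s_m\le\rho\le T\}$, we stop trading at $\rho$. By \eqref{eq:fenchel} and $b\ge K$, we have $E[U(K+G_T)\1_\Lambda]\le E[V(Z)\1_\Lambda]$. Hence
\[
E[U(K+G_T)\1_\Lambda]\le E[U(K+G'_T)\1_\Lambda]+\eps .
\]
On $\{s_k\le\rho<s_{k+1}\}$ with $k<m$, we have $G_\rho>-b-1+G^k_\rho$. There we follow $G$ until it first meets $-b-1+G^k$ after $\rho$, and we follow the latter process from then on. Let $\Lambda_k$ be the event that this switch occurs. Switching in the opposite direction on $\Lambda_k$, from $G^k$ to the increments of $G$, produces a competitor in the problem that defines $G^k$. Therefore
\[
E[U(K+G_T)\1_{\Lambda_k}]\le E[U(x+G^k_T)\1_{\Lambda_k}]+\eps2^{-k}=E[U(K+G'_T)\1_{\Lambda_k}]+\eps2^{-k}.
\]
The process $G'$ takes values in a compact interval $I$ that is determined by $b$ and the bounds of $G^0,\dots,G^{m-1}$. Outside $\Lambda$ and the $\Lambda_k$, it coincides with $G$. Altogether,
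\[
E[U(H+G_T)]\le E[U(H'+G_T)]\le E[U(H'+G_T')]+3\eps\le u^I(H)+4\eps .
\]
Including the cost of Step~1, we get $u(H)\le u^I(H)+5\eps$ for all $H$. As $\eps$ was arbitrary, this proves (ii).
\end{proof}

\end{document}
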